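\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Pp}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\U}{U}
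\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ph}{ph}

\begin{document}

\title{A short proof of the Sato-Tate Conjecture\\ for Fermat quotients of prime exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be an odd prime and let $\Cc_k$ be the curve $v^\ell=u(u+1)^{\ell-k-1}$. When the CM type of $\Jac(\Cc_k)$ is non-degenerate, Fit\'e, Gonz\'alez, and Lario determined its Sato-Tate group and established the generalized Sato-Tate Conjecture for it. We give a short proof of both results that is valid for all pairs $(\ell,k)$. It rests on Weil's theorem on Jacobi sums, Artin reciprocity, and the density theorems of Chebotarev and Hecke, and equidistribution is tested on one-dimensional characters only. We also recover their classification of degenerate pairs and their equidistribution theorem for primes of fixed residue degree.
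\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quotients of Fermat curves are among the few curves of large genus whose Frobenius distributions can be written down. Let $\ell$ be an odd prime, let $1\leq k\leq \ell-2$, and let $\Cc_k/\Q$ be the smooth projective curve of genus $\frac{\ell-1}{2}$ with affine model
$$
v^\ell=u(u+1)^{\ell-k-1}\,.
$$
Put $F:=\Q(\zeta_\ell)$ and $G:=(\Z/\ell\Z)^*$, and write $\langle a\rangle$ for the least positive residue of $a\in G$. The Jacobian of $\Cc_k$ has complex multiplication by $F$, with CM type
$$
M_k:=\{j\in G\mid \langle j\rangle+\langle kj\rangle<\ell\}\,.
$$
The main theorem of Fit\'e, Gonz\'alez, and Lario \cite[Thm.~1.1]{FGL16} asserts the generalized Sato-Tate Conjecture for $\Jac(\Cc_k)$ when the pair $(\ell,k)$ is non-degenerate, that is, when a certain Demjanenko matrix built from $M_k$ is invertible. It comes with an explicit description of the Sato-Tate group. Our purpose is to give a simpler proof, in which non-degeneracy plays no role.

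Fix a generator $g$ of $G$, index the coordinates of $\C^{\ell-1}$ by $1,g,\dots,g^{\ell-2}$, and set
$$
\Tc:=\Big\{\diag\Big(\prod_{j\in M_k}w_{a/j}\Big)_{a\in G}\ \Big|\ w\in\U(1)^G,\ \prod_{t\in G}w_t=1\Big\}\,,
\qquad
\gamma:=\begin{pmatrix}0&-1\\ I_{\ell-2}&0\end{pmatrix}\,.
$$

\begin{theorem}\label{theorem: main}
For every pair $(\ell,k)$ and every subfield $E$ of $F$, in particular for $E=\Q$:
\begin{enumerate}[i)]
\item $\ST(\Jac(\Cc_k)_E)$ is the subgroup $S_E$ of $\USp(\ell-1)$ generated by $\Tc$ and $\gamma^{[E:\Q]}$;
\item the generalized Sato-Tate Conjecture holds for $\Jac(\Cc_k)_E$.
\end{enumerate}
\end{theorem}

The proof occupies \S\ref{section: ST}, and the classical results that it uses are collected in \S\ref{section: preliminaries}. The torus $\Tc$ is read off from Weil's formula for Jacobi sums. The matrix $\gamma$ needs no computation: we take an element of the monodromy group that permutes the eigenlines cyclically, and use the orbit of a vector as a basis. As for equidistribution, a class function supported on one component factors through the abelianization of the group generated by that component. This group is $S_K$ for some $K\subseteq F$, and we check that its characters are Hecke characters of $K$.

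Let us compare this with earlier proofs. In \cite{FGL16}, the group is obtained from the decomposition of $\Jac(\Cc_k)$ into simple factors, the Mumford-Tate and algebraic Sato-Tate Conjectures, and the twisted Lefschetz group. Equidistribution is then approached through a list of all irreducible representations, their $L$-functions, and the Demjanenko determinant (see also Remark \ref{remark: comparison}). Johansson \cite[Prop.~16]{Joh17} proves the conjecture for all abelian varieties with potential complex multiplication, so that statement $ii)$ is already known for degenerate pairs. His proof goes through representations of the global Weil group, Tate's lifting theorem, and Brauer induction. Gallese, Goodson, and Lombardo \cite{GGL25} compute the Sato-Tate groups of the curves $y^2=x^m+1$, degenerate or not, from the Galois action on Tate classes of Fermat varieties, and they point out that their method adapts to other Fermat quotients. None of these tools enters our proof of Theorem \ref{theorem: main}.

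The ideas that replace them have classical sources. The computation of the identity component follows the pattern of Pohlmann \cite{Poh68}. The passage to $K$ is Deuring's reduction of Chebotarev's theorem to the cyclic case \cite{Deu35}; reductions of this kind are applied to Sato-Tate problems in \cite[\S3.2]{FS14} and \cite[\S10]{BK23}. The removal of a root of unity in Proposition \ref{proposition: Hecke} is a hands-on case of the principle that a Galois character with a locally algebraic power is locally algebraic (cf.\ \cite[Ch.~III]{Ser68}).

In \S\ref{section: explicit}, which is not needed for Theorem \ref{theorem: main}, we recover the two other theorems announced in \cite{FGL16}: the description of the degenerate pairs, and the distribution of local factors at primes of a given residue degree.

\vskip 0.3truecm
\textbf{Notation and conventions.} We put $m:=\frac{\ell-1}{2}$, and $\sigma_t$ is the automorphism $\zeta_\ell\mapsto\zeta_\ell^t$ of $F$. We fix an arbitrary prime $q$ and arbitrary embeddings $\overline\Q\subseteq\overline\Q_q\subseteq\C$. The absolute Galois group of a number field $K$ is $G_K$, Frobenius elements are arithmetic, and primes dividing $\ell q$ are always discarded. Congruences $x\equiv 1$ in $K^*$ are multiplicative. For $z\in(\C^*)^G$ and $b\in\Z^G$, we write $z^b:=\prod_a z_a^{b_a}$. The \emph{phase} of $z\in\C^*$ is $\ph(z):=z/|z|$.

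\section{Preliminaries}\label{section: preliminaries}

\subsection{The statement of the conjecture}

Let $V$ be the $q$-adic Tate module of $\Jac(\Cc_k)$, tensored with $\C$ and equipped with the Weil pairing $(\cdot,\cdot)$. The representation $\varrho\colon G_\Q\to\GL(V)$ is unramified outside $\ell q$. For $K\subseteq F$, let $\Gc_K$ be the Zariski closure of $\varrho(G_K)$, and let $\Gc_K^1:=\Gc_K\cap\Sp(V)$. Following \cite[Ch.~8]{Ser12} and \cite[\S2.1]{FKRS12}, the group $\ST(\Jac(\Cc_k)_K)$ is a maximal compact subgroup of $\Gc_K^1$. For a prime $\Pp$ of $K$, the semisimple element $N\Pp^{-1/2}\varrho(\Frob_\Pp)$ is conjugate in $\Gc^1_K$ to an element $x_\Pp$ of this subgroup. The generalized Sato-Tate Conjecture says that
\begin{equation}\label{equation: ST}
\sum_{N\Pp\leq X}\varphi(x_\Pp)=\Big(\int\varphi+o(1)\Big)\frac{X}{\log X}\qquad(X\to\infty)
\end{equation}
for every continuous class function $\varphi$ on $\ST(\Jac(\Cc_k)_K)$. Integrals are taken with respect to the Haar measure of mass $1$.

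\subsection{Jacobi sums}

For a prime $\p$ of $F$, let $\chi_\p$ be the $\ell$th power residue symbol, and put
$$
J(\p):=-\sum_{v\in\Oc_F/\p,\ v\neq0,-1}\chi_\p\big(v^k(v+1)\big)\,,\qquad \Jb(\p):=\big(\sigma_a(J(\p))\big)_{a\in G}\,.
$$
Extend $J$ and $\Jb$ multiplicatively to fractional ideals.

\begin{theorem}[Weil \cite{Wei52}; see also {\cite[\S7]{Del82}}]\label{theorem: Weil}
Let $\alpha$ be the automorphism $(u,v)\mapsto(u,\zeta v)$ of $\Cc_k$, for a suitable primitive $\ell$th root of unity $\zeta$. Then $V=\bigoplus_{a\in G}V_a$, where $V_a$ is a line on which $\alpha$ acts by $\zeta_\ell^a$ and each $\Frob_\p$ acts by $\sigma_a(J(\p))$. Moreover, $J(x\Oc_F)=\prod_{j\in M_k}\sigma_j^{-1}(x)$ for all $x\in F^*$ with $x\equiv1\pmod{\ell^2}$.
\end{theorem}

We identify $(\C^*)^G$ with the group of automorphisms of $V$ that are diagonal in this decomposition, and define
$$
\Phi\colon(\C^*)^G\to(\C^*)^G\,,\qquad \Phi(w)_a:=\prod_{j\in M_k}w_{a/j}\,.
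$$
Weil's theorem then reads
\begin{equation}\label{equation: Weil}
\varrho(\Frob_\p)=\Jb(\p)\,,\qquad \Jb(x\Oc_F)=\Phi\big((\sigma_t(x))_{t\in G}\big)\quad\text{for }x\equiv1\pmod{\ell^2}\,.
\end{equation}
We also need the classical congruence (cf.\ \cite{Iwa75})
\begin{equation}\label{equation: congruence}
J(\p)\equiv1\pmod{\lambda^2}\,,\qquad \lambda:=\zeta_\ell-1\,.
\end{equation}
To see it, note that $\omega\omega'-1\equiv(\omega-1)+(\omega'-1)\pmod{\lambda^2}$ for $\ell$th roots of unity $\omega,\omega'$. Hence $-J(\p)\equiv(N\p-2)+(\chi_\p(P)-1)$, where $P:=\prod_{v\neq0,-1}v^k(v+1)=\pm1$. Now use $\chi_\p(\pm1)=1$ and $N\p\equiv1\pmod\ell$.

\subsection{Hecke characters}

Let $K$ be a number field and $n\geq1$. By a \emph{Hecke character} we will mean a homomorphism $\psi$ from the fractional ideals of $K$ prime to $n$ to $\U(1)$ for which there are integers $c_\tau$ with
$$
\psi(x\Oc_K)=\prod_{\tau\colon K\to\C}\ph(\tau(x))^{c_\tau}\qquad\text{for all totally positive }x\equiv1\pmod n\,.
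$$
Taking $x\in\Q$ shows that this excludes the characters $N(\cdot)^{it}$ with $t\neq0$.

\begin{theorem}[Hecke \cite{Hec20}; see {\cite[Ch.~XV]{Lan94}}]\label{theorem: Hecke}
For a Hecke character $\psi$, one has $\sum_{N\Pp\leq X}\psi(\Pp)=(\delta+o(1))X/\log X$, where $\delta=1$ if $\psi$ is trivial and $\delta=0$ otherwise.
\end{theorem}

Finally, we use that the Frobenius elements outside any finite set of primes are dense in $G_K$, and Artin reciprocity in the following form: the Artin map of a finite abelian extension of $K$ kills $x\Oc_K$ for all totally positive $x\equiv1\pmod n$, if $n$ is sufficiently divisible.

\section{The Sato-Tate Conjecture for all pairs $(\ell,k)$}\label{section: ST}

\subsection{The Sato-Tate group}

Let $\Dc$ be the image of $\Phi$. It is an algebraic torus containing the scalars. Since $\alpha$ preserves the Weil pairing, $V_a$ pairs nontrivially with $V_{-a}$ and with no other line. As $G$ is the disjoint union of $M_k$ and $-M_k$, we have $\Phi(w)_a\Phi(w)_{-a}=\prod_tw_t$. Therefore
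$$
\Dc^1:=\Dc\cap\Sp(V)=\Big\{\Phi(w)\ \Big|\ \prod_tw_t=1\Big\}\,,\qquad \Dc=\C^*\Dc^1\,.
$$
Thus $\Dc^1$ is an algebraic torus, and $\Tc$ is its unique maximal compact subgroup, which is Zariski dense in it.

\begin{lemma}\label{lemma: torus}
We have $\Gc_F=\Dc$.
\end{lemma}

\begin{proof}
The points $(\sigma_t(x))_t$ with $x\in1+\ell^2q\Oc_F$ are Zariski dense in $\C^G$, so (\ref{equation: Weil}) gives $\Dc\subseteq\Gc_F$. Conversely, $\Dc$ is cut out in $(\C^*)^G$ by equations $z^b=1$, and by density of Frobenius elements it suffices to show that each $\Jb(\p)$ satisfies them. Some power of $\p$ has a generator $x\equiv1\pmod{\ell^2}$, so $\Jb(\p)^b$ is a root of unity of $F$ by (\ref{equation: Weil}). It is congruent to $1$ modulo $\lambda^2$ by (\ref{equation: congruence}). Since $\pm\zeta_\ell^i\equiv\pm(1+i\lambda)\pmod{\lambda^2}$, it equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main} i)]
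If $\sigma\in G_\Q$ restricts to $\sigma_t$, then $\varrho(\sigma)\alpha\varrho(\sigma)^{-1}=\alpha^t$, and so $\varrho(\sigma)V_a=V_{a/t}$. Take $t=g^{-1}$, and let $\gamma$ be a symplectic scalar multiple of $\varrho(\sigma)$. Then $\gamma\in\Gc_\Q^1$ and $\gamma V_a=V_{ga}$. As $\gamma^mV_1=V_{-1}$, there is $e\in V_1$ with $(e,\gamma^me)=1$, and $e,\gamma e,\dots,\gamma^{2m-1}e$ is a symplectic basis of $V$. If $\gamma^{2m}e=\kappa e$, then
$$
1=(e,\gamma^me)=(\gamma^me,\gamma^{2m}e)=-\kappa\,.
$$
So in this basis $\gamma$ is the matrix of the Introduction, and $\gamma^{2m}=-1\in\Tc$.

Let $d:=[E:\Q]$. By Lemma \ref{lemma: torus}, the group $\Gc_E$ is generated by $\Dc$ and $\gamma^d$, and hence $\Gc_E^1$ is generated by $\Dc^1$ and $\gamma^d$. Since $\gamma$ normalizes $\Tc$, the subgroup $S_E$ is compact. It contains the maximal compact subgroup of $\Dc^1$ and meets every coset of $\Dc^1$ in $\Gc^1_E$, so it is maximal compact.
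\end{proof}

Note that $S_E/\Tc\simeq\Gc_E/\Dc\simeq\Gal(F/E)$. For a monomial matrix $y$, let $\ph(y)$ be obtained by replacing each nonzero entry by its phase. This is a homomorphism that kills the positive scalars and, for every $K\subseteq F$, retracts $\Gc_K^1$ onto $S_K$. Applying it to the conjugacy relation that defines $x_\Pp$, we find that, up to conjugation in $S_K$,
\begin{equation}\label{equation: phase}
x_\Pp=\ph(\varrho(\Frob_\Pp))\,.
\end{equation}

\subsection{Characters of $S_K$}

\begin{proposition}\label{proposition: Hecke}
Let $K\subseteq F$, and let $\eta\colon S_K\to\U(1)$ be a nontrivial continuous character. There is a nontrivial Hecke character $\psi$ of $K$ such that $\eta(x_\Pp)=\psi(\Pp)$ for almost all $\Pp$.
\end{proposition}

\begin{proof}
Let $d:=[K:\Q]$, let $H\subseteq G$ be the subgroup fixing $K$, and let $f:=|H|$. Choose $b\in\Z^G$ with $\eta(z)=z^b$ on $\Tc$. Then
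$$
\Phi(w)^b=w^c\,,\qquad\text{where }c_t:=\sum_{j\in M_k}b_{tj}\,.
$$
The monomial $z^b$ is invariant under conjugation by $\gamma^d$ on $\Tc$, and hence on the Zariski closure $\Dc$ of $\C^*\Tc$. This has two consequences. First, $c$ is constant on the cosets of $H$, because this conjugation translates the indices by a generator of $H$, and $\Phi$ commutes with translations. Second, $\tilde\eta(z\gamma^{di}):=z^b\eta(\gamma^{di})$, for $z\in\Dc$ and $i\in\Z$, is a character of $\Gc_K$. It is well defined because the only diagonal powers of $\gamma$ are $\pm1\in\Tc$.

Put $\theta:=\tilde\eta\circ\varrho|_{G_K}$. On the open subgroup $G_F$, it is a monomial in the diagonal entries of $\varrho$. So $\theta$ takes values in $\overline\Q_q^{\,*}$ and is $q$-adically continuous. Set $\theta(\Pp):=\theta(\Frob_\Pp)$ and extend this to fractional ideals prime to $\ell q$. By (\ref{equation: phase}), the homomorphism $\psi:=\ph\circ\,\theta$ satisfies $\psi(\Pp)=\eta(x_\Pp)$.

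We claim that, for a suitable $n$,
\begin{equation}\label{equation: type}
\theta(x\Oc_K)=\prod_{t\in G/H}\sigma_t(x)^{c_t}\qquad\text{for all totally positive }x\equiv1\pmod n\text{ in }K^*\,,
\end{equation}
so that $\psi$ is a Hecke character. If $\Pp$ has $s$ prime factors $\p$ in $F$, then each $\Frob_\p$ is conjugate in $G_K$ to $\Frob_\Pp^{f/s}$, up to inertia. Hence $\theta(\Pp)^f=\Jb(\Pp\Oc_F)^b$. Take $n$ divisible by $\ell^2q^2$. Then (\ref{equation: Weil}) gives $\theta(x\Oc_K)^f=\prod_{t\in G}\sigma_t(x)^{c_t}$, that is, the two sides of (\ref{equation: type}) have the same $f$th power. The right side lies in the open subgroup $U:=1+q^2\overline\Z_q$ of $\overline\Q_q^{\,*}$. So does the left side if $n$ is sufficiently divisible, by Artin reciprocity for the finite abelian extension of $K$ fixed by $\theta^{-1}(U)$. Since $U$ is torsion-free, the claim follows.

Suppose that $\psi$ is trivial on the ideals prime to $n$. Then $c_t=c_{-t}$ for all $t$. Indeed, if $K$ is real, then $-1\in H$; otherwise this follows from (\ref{equation: type}), because the $x\equiv1\pmod n$ are dense in $K\otimes\R$. As $c_t+c_{-t}=\sum_ab_a$, the vector $c$ is constant, and so $\eta$ is trivial on $\Tc$. Thus $\eta$ is a nontrivial character of $\Gal(F/K)$ that kills almost all Frobenius elements, which is absurd.
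\end{proof}

\subsection{Equidistribution}

\begin{proof}[Proof of Theorem \ref{theorem: main} ii)]
Let $\varphi$ be a continuous class function on $S_E$. Since $S_E/\Tc$ is abelian, every component is stable under conjugation, and we may assume that $\varphi$ vanishes outside one component $\Tc y$. The group generated by $\Tc$ and $y$ is $S_K$ for a field $E\subseteq K\subseteq F$.

The set $\Tc':=\{zyz^{-1}y^{-1}\mid z\in\Tc\}$ is a closed subgroup of $\Tc$, normal in $S_K$, and $S_K/\Tc'$ is abelian. For $x\in\Tc y$ and $z\in\Tc$, we have $zxz^{-1}=(zyz^{-1}y^{-1})x$. Hence $\varphi|_{S_K}$ factors through the compact abelian group $S_K/\Tc'$, and it is a uniform limit of linear combinations of characters $S_K\to\U(1)$. By Proposition \ref{proposition: Hecke} and Theorem \ref{theorem: Hecke},
$$
\sum_{N\Pp\leq X}\varphi(x_\Pp)=\Big(\int_{S_K}\varphi+o(1)\Big)\frac{X}{\log X}=\Big([K:E]\int_{S_E}\varphi+o(1)\Big)\frac{X}{\log X}\,,
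$$
where $\Pp$ runs over the primes of $K$. Those of degree $>1$ over $E$ contribute $O(\sqrt X)$. The others lie over the primes $\wp$ of $E$ that split completely in $K$. Each such $\wp$ has $[K:E]$ factors $\Pp$, all with $N\Pp=N\wp$ and $\varphi(x_\Pp)=\varphi(x_\wp)$. If $\wp$ does not split completely, then $x_\wp\notin S_K$ and $\varphi(x_\wp)=0$. The left side is therefore
$$
[K:E]\sum_{N\wp\leq X}\varphi(x_\wp)+O(\sqrt X)\,,
$$
and (\ref{equation: ST}) holds over $E$.
\end{proof}

\begin{remark}\label{remark: comparison}
For $z\in\Tc$ we have $\gamma^mz\gamma^{-m}=z^{-1}$, so every element of $\Tc\gamma^m$ has square $-1$. Hence the extension $S_\Q$ of $G$ by $\Tc$ does not split, although it is written as a semidirect product in \cite[\S3]{FGL16}. Moreover, in \cite[\S3.6]{FGL16} the representation of $S_K$ induced by an invariant character of $\Tc$ is treated as a multiple of one character, whereas it is the sum of the $[F:K]$ distinct extensions. Formula (\ref{equation: type}) is what allows us to handle these extensions one at a time.
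\end{remark}

\section{Demjanenko matrices and explicit distributions}\label{section: explicit}

\subsection{The rank of a Demjanenko matrix}

Let $\eps\colon G\to\{\pm1\}$ take the value $1$ exactly on $M_k$. For $f\mid\ell-1$, let $H_f\subseteq G$ be the subgroup of order $f$. In this subsection $f$ is odd. The function $\eps_f(a):=\sum_{h\in H_f}\eps(ah)$ is then odd and nowhere zero. Let $W_{k,f}\subseteq G$ be its stabilizer under translation, and put $n_{k,f}:=|W_{k,f}|$ and $r_{k,f}:=m/n_{k,f}$. The generalized Demjanenko matrix of \cite{FGL16} is the $r_{k,f}\times r_{k,f}$ matrix
$$
D_{k,f}:=\tfrac12\big(\eps_f(a/t)\big)_{t,a}\,,
$$
where $t$ and $a$ run over representatives of $G/\{\pm1\}W_{k,f}$. The pair $(\ell,k)$ is non-degenerate if $\det(D_{k,1})\neq0$. Let $\Tc_f$ be the image of $\Tc$ under the map $\nu_f(z):=(\prod_{h\in H_f}z_{ah})_a$.

\begin{lemma}\label{lemma: dimension}
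The torus $\Tc_f$ has dimension $\rk(D_{k,f})$. It is contained in
$$
\{z\in\U(1)^G\mid z_{-a}=\overline z_a,\ z_{wa}=z_a\text{ for }a\in G,\ w\in W_{k,f}\}\simeq\U(1)^{r_{k,f}}\,,
$$
with equality if and only if $\det(D_{k,f})\neq0$.
\end{lemma}

\begin{proof}
For $x\in\R^G$, put $(\eps*x)_a:=\sum_t\eps(a/t)x_t$. If $\sum_tx_t=0$, then $\Phi(\exp(2ix))=\exp(i\,\eps*x)$, and adding a constant to $x$ does not change $\eps*x$. Thus $\Tc=\exp(i\,\eps*\R^G)$ and $\Tc_f=\exp(i\,\eps_f*\R^G)$. This gives the inclusion, and shows that $\dim\Tc_f$ is the rank of $(\eps_f(a/t))_{t,a\in G}$. The latter matrix arises from $2D_{k,f}$ by repeating rows and columns up to sign.
\end{proof}

For a non-degenerate pair, $\Tc=\Tc_1$ is therefore the torus of \cite[\S3.2]{FGL16}. The generator given there is a symplectic signed permutation matrix that moves the lines $V_a$ cyclically, so the choice of basis in our proof turns it into $\gamma$. The two descriptions of the Sato-Tate group thus agree.

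Let $N_k:=\lcm(\ord(k),\ord(-k^2-k))$, with orders taken in $G$, let $v_3$ be the $3$-adic valuation, and consider the condition
\begin{equation}\label{equation: star}
N_k\text{ is odd}\quad\text{and}\quad v_3(\ord(k))>v_3(\ord(k^2+k))\,.
\end{equation}
Put $e_f:=N_k/\gcd(N_k,f)$ if (\ref{equation: star}) holds, and $e_f:=1$ otherwise. The next proof condenses the character sum method of \cite{Kub65}, \cite{Gre80}, and \cite[\S4]{FGL16}.

\begin{proposition}\label{proposition: rank}
We have $n_{k,f}=3f$ if $e_f=3$, and $n_{k,f}=f$ otherwise. The rank of $D_{k,f}$ is $\frac mf\big(1-\frac2{e_f}\big)$ if $3\mid e_f$, and $\frac mf$ otherwise. Hence $\det(D_{k,f})=0$ if and only if $3\mid e_f$ and $e_f>3$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of characters $\chi$ of $G$ with $\sum_a\eps_f(a)\chi(a)\neq0$. By Fourier analysis on $G$, the rank is $|\Sigma|$, and $W_{k,f}=\bigcap_{\chi\in\Sigma}\ker\chi$. All members of $\Sigma$ are odd and trivial on $H_f$. For such a character, the identity $\langle a\rangle+\langle ka\rangle+\langle-(k+1)a\rangle=\frac\ell2(3-\eps(a))$ gives
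$$
\sum_a\eps_f(a)\chi(a)=-2fB_{1,\chi}\big(1+\overline\chi(k)+\overline\chi(-k-1)\big)\,,\qquad B_{1,\chi}:=\frac1\ell\sum_a\langle a\rangle\chi(a)\,,
$$
and $B_{1,\chi}\neq0$ by Dirichlet's theorem $L(1,\overline\chi)\neq0$. Three points of the unit circle have sum zero only when they form an equilateral triangle. So the sum vanishes exactly when $\chi(k)$ has order $3$ and $\chi(-k^2-k)=1$. Call an odd character with this property \emph{exceptional}.

Let $\Gamma$ be the cyclic group generated by $k$ and $-k^2-k$, which has order $N_k$. If $\chi$ is exceptional, then $\chi|_\Gamma$ has order $3$. Hence $-1\notin\Gamma$, and the subgroup of index $3$ of $\Gamma$ contains $-k^2-k$ but not $k$. This is condition (\ref{equation: star}). Conversely, under (\ref{equation: star}), every odd $\chi$ with $\chi|_\Gamma$ of order $3$ is exceptional.

Let $\chi_0$ be a character with kernel $H_f$. The $m/f$ odd characters trivial on $H_f$ are the $\chi_0^i$ with $i$ odd. If (\ref{equation: star}) fails, all of them lie in $\Sigma$. If it holds, then $\chi_0|_\Gamma$ has odd order $e_f$, and $\chi_0^i$ is exceptional exactly when $3\mid e_f$ and $i\equiv\pm e_f/3\pmod{e_f}$. This gives the rank. Finally, if $e_f\neq3$, then $\chi_0\in\Sigma$ and $W_{k,f}=H_f$. If $e_f=3$, then $\Sigma$ consists of the odd powers of $\chi_0^3$, and $W_{k,f}=H_{3f}$.
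\end{proof}

Under (\ref{equation: star}), $e_1=N_k$ is a multiple of $3$, and it equals $3$ exactly when $\ord(k)=3$. The case $f=1$ is therefore the following.

\begin{corollary}[Theorem 1.2 of \cite{FGL16}]
The pair $(\ell,k)$ is degenerate if and only if (\ref{equation: star}) holds and $\ord(k)\neq3$. In that case, $\dim\Tc=\rk(D_{k,1})=\frac{\ell-1}{2}\big(1-\frac{2}{N_k}\big)$.
\end{corollary}

Here $\dim\Tc$ is also the dimension of the Hodge group: $\Dc$ is generated by the Galois conjugates of the cocharacter defined by the CM type, so it is the Mumford-Tate group.

\subsection{Primes of fixed residue degree}

Write $L_p(\Cc_k,T):=\det(1-T\varrho(\Frob_p))$ for the local factor at a prime $p\neq\ell$, computed with any $q\neq p$. The next statement contains Theorem 1.3 of \cite{FGL16}, and also covers the residue degrees excluded there.

\begin{corollary}
Let $p\neq\ell$ run over the primes of residue degree $f$ in $F$.
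\begin{enumerate}[i)]
\item If $f$ is even, then $L_p(\Cc_k,T/\sqrt p)=(1+T^f)^{(\ell-1)/f}$.
\item If $f$ is odd, then $L_p(\Cc_k,T/\sqrt p)=\prod_{a\in G/H_f}(1-z_aT^f)$ for some $z\in\Tc_f$, and these polynomials are equidistributed for the image of the Haar measure of $\Tc_f$.
\item If $f$ is odd and $\det(D_{k,f})\neq0$, then
$$
L_p(\Cc_k,T/\sqrt p)=\prod_{i=1}^{r_{k,f}}(1+s_i(p)T^f+T^{2f})^{n_{k,f}/f}\,,\qquad s_i(p)\in[-2,2]\,,
$$
and the unordered tuples $(s_i(p))_i$ are equidistributed for the image of $\prod_i\frac{ds_i}{\pi\sqrt{4-s_i^2}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
These are the primes for which $x_p$ lies in a component $\Tc\gamma^j$ of order $f$. Such an element permutes the lines $V_a$ in cycles indexed by $G/H_f$, so $\det(1-Tx_p)=\prod_{a\in G/H_f}(1-z_aT^f)$ with $z:=x_p^f$. If $f$ is even, then $x_p^{f/2}\in\Tc\gamma^m$, and $z=-1$ by Remark \ref{remark: comparison}.

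If $f$ is odd, then $(y\gamma^j)^f=\nu_f(y)\gamma^{jf}=\nu_f(\gamma^{jf}y)$ for $y\in\Tc$, because $\gamma^{jf}=\pm1\in\Tc$. Thus the $f$th power map carries the normalized Haar measure on $\Tc\gamma^j$ to the Haar measure of $\Tc_f$, and $ii)$ follows from Theorem \ref{theorem: main}. In case $iii)$, Lemma \ref{lemma: dimension} shows that the $z_a$, for $a$ in a set of representatives of $G/\{\pm1\}W_{k,f}$, are independent and uniform on $\U(1)$. Take the numbers $-z_a-\overline z_a$ as the $s_i$.
\end{proof}

\end{document}
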